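# Two-Way One-Counter Automata Recognize the Unary Squares and Primes

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-way deterministic one-counter automaton (2-DOCA) is a finite automaton with a two-way input head and one counter that can be tested for zero. It has been open since the early 1990s whether a 2-DOCA can recognize the unary squares $\{a^{n^2} \mid n \geq 1\}$, a language that was proposed as lying outside the model.

We show that it can, and that it can also recognize the unary primes. Both facts follow from a general simulation: if a set of integers can be decided from the binary expansion of $n$ with $(1-\varepsilon)\log_2 n$ bits of work space, then a 2-DOCA decides it from $a^n$. We then show that the constant is optimal, and determine it for any number of heads: for $k\geq 2$, two-way deterministic $k$-head automata on unary input simulate all computations with $\alpha \log_2 n+o(\log n)$ bits if and only if $\alpha < k-1$.

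**2012 ACM Subject Classification** Theory of computation → Automata extensions

## 1 Introduction

A *two-way deterministic one-counter automaton (2-DOCA)* moves a read-only head in both directions between two end-markers. It also has a nonnegative counter, which it can increment, decrement and test for zero. Over a one-letter alphabet, its input is just a number $n$, and its memory consists of two numbers: the counter and the head position.

Little is known about which properties of $n$ such a device can decide. Any arithmetic on the counter uses the head as scratch space, so in effect there is only one variable.

▶ **Example 1.** A 2-DOCA can halve its counter. It empties the counter while moving right by one cell for every two decrements, and refills it on the way back. Starting from $n$ and repeating, it sees the binary digits of $n$ one by one, so it can decide any regular property of these digits, such as being a power of two. However, each digit is lost once it has been seen, and there is no apparent place for a second number, such as a candidate square root or divisor.

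This obstacle made $\{a^{n^2} \mid n \geq 1\}$ a candidate for a simple language that no 2-DOCA accepts. The question goes back to Ibarra, Jiang, Trân and Wang [9] and to Petersen [14], and it is recalled as open in [4, 5].

The classical way to put several counters into one variable is to use the exponents of its prime factors [12]. Those exponents are destroyed by adding 1, and hence by any attempt to read digits. The next example shows a safer place for them.

▶ **Example 2.** Let $n \geq 10^{10}$, let $W = 5^4 7^2$, and suppose that the counter holds $X = \lceil n/W \rceil$. The numbers $X$ and $X+1$ have no prime factor in common, but $\lceil n/X \rceil = \lceil n/(X+1) \rceil = W$. Thus the pair $(4,2)$ is recorded in the magnitude of $X$ relative to $n$, and it survives small additive changes.

We show that a 2-DOCA can consult counters stored in this way, and we build a Turing machine on top of them.

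**Related Work.** Ďuriš and Galil [6] separated 2-DOCA from two-way deterministic pushdown automata, using a language that is not unary. Petersen [14] showed that $\{a^n b^{n^2}\}$ and $\{a^n b^{2^n}\}$ are 2-DOCA languages. There, the root or the logarithm is supplied as part of the input. A two-counter machine that receives $n$ in a counter, and so cannot consult it again, cannot recognize the squares [16, 10].

The closest work is that of De Biasi and Yakaryılmaz [4]. Following Minsky [12], they simulate Turing machines on unary inputs whose length is a product of powers of fixed primes, with the data in the exponents. They point out that no nondeterministic, alternating or probabilistic one-counter automaton was known for the squares, although one with a quantum register was [18]. Our simulation applies to every input length.

On unary input, 2-DOCA are equivalent to two-head automata (see [15]), and thus to the picture-walking automata of Blum and Hewitt [2] on blank square pictures, which were studied by Kari and Moore [11]. Monien [13] proved that $k+1$ heads are better than $k$ on unary input, by manipulating the digits of registers when the input length is a power of two.

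**Contribution and Paper Organization.** In Section 2 we replace 2-DOCA by programs with one register. In Section 3 we implement the counters of Example 2. In Section 4 we use them to read first the register and then $n$, without losing the contents of the register. In Section 5.1 we turn the register into a tape of $(1-\varepsilon)\log_2 n$ bits. This gives the general simulation (Theorem 13), and with it the squares and the primes (Corollary 16). In Section 5.2 we prove that the constant is optimal for every number of heads (Theorem 17). Section 6 lists some open problems.

The core of the argument is in Lemmas 8 and 11 and Theorem 12.

## 2 Preliminaries

We write $\log$ for $\log_2$, and $v_p(z)$ for the exponent of the prime $p$ in $z$. For a set $S$ of primes, a positive integer is *$S$-smooth* if all its prime factors are in $S$. A *primorial* is the product of the first $t$ primes, for some $t\geq 2$.

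**Automata and Space Classes.** We identify a unary language with a set of positive integers $n$. We denote by $\mathsf{Heads}(k)$ the class of sets accepted by deterministic finite automata with $k$ two-way heads on $\vdash a^n \dashv$. On accepted inputs, the counter of a 2-DOCA is $O(n)$ (see [4]), so a second head can replace it. Hence every unary 2-DOCA language is in $\mathsf{Heads}(2)$.

Our Turing machines are deterministic and receive $n$ in binary on a read-only tape with end-markers. They have a *main tape* and an *auxiliary tape*, both over $\{0,1\}$ and initially all 0. For $\alpha \geq 0$, a set is in $\mathsf{Space}(\alpha)$ if it is accepted by such a machine that visits at most $\alpha \log n + o(\log n)$ main cells and $O(\log\log n)$ auxiliary cells. Machines and automata may reject by not halting.

**Logarithmic Space.** A predicate or function on tuples of integers is *logspace* if it is computable in space logarithmic in the binary length of its arguments. Logspace functions are closed under composition. We use two known facts.

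▶ **Fact 3** ([3, 8]). *The product of a list of integers, and the quotient and remainder of two integers, are computable in logarithmic space.*

▶ **Fact 4** (standard; see [7]). *For every logarithmic-space Turing machine there is an $\ell$ such that, for all large $H$, its computations on inputs of length at most $H^2$ are simulated by a fixed finite control with $\ell$ counters. The counters range over $\{0,\dots,H\}$ and can be tested for $0$ and $H$. Two of them hold the position of the input head, and the scanned symbol is supplied on demand.*

In particular, if a logarithmic-space computation takes a fixed number of unary integers to unary integers of linear size, then it can be carried out with counters that are linearly bounded in those inputs.

A *residue table* for an integer $z$ lists distinct odd primes $p_1,\dots,p_r$ in unary. Each $p_i$ is followed by the $J_i$ base-$p_i$ digits of $z \bmod p_i^{J_i}$, for some $J_i \geq 1$. A digit $d$ is written as a word of $p_i$ bits with a single 1, at position $d$. The *modulus* of the table is $N=\prod_i p_i^{J_i}$.

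▶ **Lemma 5.** *Given $h$ in unary and a residue table for $-2^h z$ with modulus $N$, where $0 \leq z < N$, one can compute $z$ in logarithmic space.*

**Proof.** If $uv \equiv 1 \pmod p$, then $v\sum_{t<J}(1-uv)^t$ is an inverse of $u$ modulo $p^J$. Since $v$ can be found by search, such inverses are computable in logarithmic space by Fact 3. Let $\mu_i = p_i^{J_i}$, let $\rho_i$ be the listed residue, and let $w_i$ be an inverse of $-2^h N/\mu_i$ modulo $\mu_i$. Then $z = \left(\sum_i \rho_i w_i N/\mu_i\right) \bmod N$. ◀

**Register Programs.** A *program* has a finite control, a read-only parameter $n$, and a register $X \in \mathbb{N}$, initially 0. Its instructions, with fixed integers $a \geq 0$, $b$, $c$ and $d \geq 1$, are:

- $X \leftarrow aX+bn+c$, used only when the result is nonnegative;
- $X \leftarrow \lfloor X/d \rfloor$;
- branch on $X \bmod d$, or on whether $X \geq bn$.

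We require that $X = O(n)$ throughout the computation. A *test* is a program fragment that terminates, reports an answer in its final state, and leaves $X$ at the value it had on entry.

▶ **Lemma 6.** *Every program is simulated on input $a^n$ by a 2-DOCA. A program with $k-1$ registers, each with the instructions above, is simulated by a $k$-head automaton.*

**Proof.** Let $X \leq Cn$ for an integer $C$. Between instructions, the head is on $\vdash$ and the counter holds $X$. Empty the counter while advancing the head by one cell for every $Cd$ decrements. The head stops at $\lfloor X/(Cd) \rfloor \leq n$, and the control knows $X \bmod Cd$. Walking back and adding a suitable constant per cell rebuilds $X$, $aX$ or $\lfloor X/d \rfloor$.

A sweep over the input adds $bn$. To compare $X$ with $bn$, subtract $b$ per cell until the input or the counter runs out. Then retrace the sweep to cancel its effect, as in the counter reset of [1, Example 1].

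For the second claim, each counter is $O(n)$, so it can be held by a head, with a constant number of units per cell. The $k-1$ counters share the remaining head. ◀

## 3 Storing Counters in the Magnitude of the Register

### 3.1 The Scale of the Register Can Be Tested

▶ **Definition 7.** *Let $W \geq 2$ be an integer. We say that $X$ has* scale *$W$ and* excess *$D = XW-n$ if $0 \leq D \leq X-W$.*

In this case $X(W-1) < n \leq XW$. So the scale is unique, $W \leq X<n$, and $XW < 2n$.

▶ **Lemma 8.** *For every finite set $S$ of primes and every logspace predicate $\Psi$, there is a test that decides $\Psi(W)$ whenever the register has an $S$-smooth scale $W$.*

**Proof.** We go through the $S$-smooth numbers in increasing order until we reach $W$. Let $S = \{p_1,\dots,p_s\}$, and assume w.l.o.g. that $2 \in S$.

Represent an $S$-smooth number $V$ by its $s$ exponents. The next $S$-smooth number is at most $2V$, so it can be found by exhaustive search over exponents that are at most $1+\log V$. By Facts 3 and 4, there is a counter machine with $\ell \geq s$ counters that can replace the exponents of $V$ by those of its successor, and can evaluate $\Psi(V)$. During these operations its counters are at most $c(1+\log V)$, for a constant $c \geq 1$. Before and after them, all but the first $s$ counters are zero.

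Choose distinct primes $q_1,\dots,q_\ell \notin S$ and an integer $T$ with $2^T \geq (q_1\cdots q_\ell)^c$. Let $Q$ be the product of all the $p_i$ and $q_i$. The test first replaces $X$ by $u = QX+1$, which is coprime to $Q$. It then represents counter values $c_1,\dots,c_\ell$ by the register value
$$u \prod_{i} q_i^{\lfloor c_i/T \rfloor},$$
and keeps the residues $c_i \bmod T$ in its control. Counter operations become multiplications, divisions and divisibility checks, as in [12]. By the choice of $T$, the register is at most $2uV$.

When the counters hold just the exponents of $V$, the test can compare $uV$ with $Qn$. For each $i \leq s$, it trades every factor $q_i$ for $p_i^T$, and then multiplies by $p_i^{c_i \bmod T}$. The register grows to $uV$ and is compared with $Qn$. These steps can be undone, since $u$ is coprime to $Q$.

Starting from $V=1$, the test takes successors until $uV \geq Qn$. This inequality holds for $V = W$. It fails for $V \leq W-1$, since then
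$$uV \leq (QX+1)(W-1) < Q(XW-X+W) \leq Qn.$$
So the search stops at $W$. The test evaluates $\Psi(W)$, empties its counters, and recovers $X = \lfloor u/Q \rfloor$. The register never exceeds $2uW = O(n)$. ◀

### 3.2 Counters That Survive Addition

From now on, a program depends on two constants: a primorial $B$ and an integer $K$. We consider it in situations where, for some integer $H\geq 1$,
$$Z = B^H \qquad\text{and}\qquad Z^3 \leq n \leq Z^K. \tag{1}$$
The number $H$ grows with $n$, and the finite control does not know it.

▶ **Observation 9.** *Assume (1). If $2 \leq W \leq Z$ and $0 \leq XW-n \leq 3n/Z^2$, then $X$ has scale $W$.*

Indeed, $X \geq n/Z \geq 4n/Z^2 \geq (XW-n)+W$. Within this range we have two rules:

- Multiplying $X$ by a rational $\lambda$ changes the scale to $W/\lambda$ and preserves the excess, provided that $\lambda X$ and $W/\lambda$ are integers.
- Adding $\Delta$ to $X$ preserves the scale and adds $\Delta W$ to the excess.

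Fix distinct primes $g_0,\dots,g_\ell \geq 5$, and a finite set $S$ of primes that contains them as well as 2 and 3. Call $y$ *admissible with scale $V$* if $V$ is $S$-smooth, $V \leq Z$,
$$v_3(V) = v_{g_0}(V) = \dots = v_{g_\ell}(V) = H, \qquad\text{and}\qquad 0 \leq yV-n \leq 3n/Z^2.$$
For admissible $y$ and $c_1,\dots,c_\ell \in \{0,\dots,H\}$, we represent the tuple $(y;c_1,\dots,c_\ell)$ by the register value
$$X = Gy, \qquad\text{where } G = g_1^{c_1}\cdots g_\ell^{c_\ell}.$$
The prime 3 records $H$, and the prime $g_0$ is a spare.

▶ **Lemma 10.** *Assume (1). A program can perform the following operations on this representation, as long as $y$ stays admissible and the counters stay in $\{0,\dots,H\}$:*

1. *increment or decrement a counter;*
2. *test a fixed logspace predicate of $(V,c_1,\dots,c_\ell)$;*
3. *for a prime $p \in S \setminus \{3,g_0,\dots,g_\ell\}$, check whether $p \mid y$, or replace $(y,V)$ by $(py,V/p)$ or by $(y/p,pV)$;*
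4. *replace $(y,V)$ by $(y+1,V)$ or by $(y-1,V)$.*

**Proof.** By Observation 9, $X$ has scale $W = V/G$. Items 1 and 3 are multiplications, exact divisions and divisibility checks on $X$. Item 2 follows from Lemma 8, because
$$H = v_3(W), \qquad c_i = v_3(W)-v_{g_i}(W), \qquad V = WG.$$

For Item 4, we repeatedly increment (or decrement) $X$ until it is again a multiple of $G$. The excess stays between that of $y$ and that of $y \pm 1$, so the scale remains $W$. It therefore suffices to test whether $g_i^{c_i} \mid X$, for each $i \geq 1$, where $c_i$ is determined by $W$ as above.

To do so, replace $X$ by $Xg_0/g_i$ for as long as $g_i \mid X$ and the exponent of $g_i$ in the scale is below that of 3. We have $g_i^{c_i} \mid X$ initially if and only if the two exponents are equal when this loop ends. Then restore the register by replacing $X$ by $Xg_i/g_0$ for as long as the exponent of $g_0$ in the scale is below that of 3.

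During both loops the excess is unchanged, and the scale is $W(g_i/g_0)^t$ for some $t \leq c_i \leq H$. This is an integer that divides $V$ and is divisible by $3^H$. Hence Lemma 8 decides the loop conditions. ◀

## 4 Reading Digits Without Destroying Them

### 4.1 The Register Is Readable

Intuitively, the multiples of $2^H$ form an error-correcting code. Reading the low base-$p$ digits of $2^H x$ damages this number, but damage smaller than $2^H$ is removed by rounding. Each prime $p$ reveals about $H$ bits of information on $x$, so a constant number of primes reveals all of $x$.

The order of the quantifiers in the next lemma matters: the number of counters depends only on the predicate.

▶ **Lemma 11.** *For every logspace predicate $\Phi(x,W)$ there is an $\ell$ with the following property. Let $B$ be a primorial with at least $\ell+3$ prime factors, let $g_0,\dots,g_\ell$ be the $\ell+1$ largest of them, and let $K$ be arbitrary. Then there is a test that, for all large $H$ and all $n$ satisfying (1), decides $\Phi(x,W)$ whenever the register holds a number $x$ with*

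- *a scale $W$ that divides $Z$ and is divisible by $(6g_0\cdots g_\ell)^H$, and*
- *excess at most $2n/Z^2$.*

**Proof.** Let $\mathcal{N}$ be a logarithmic-space machine that receives $H$ in unary, $W$ in binary, and a residue table for $-2^H x$. It computes $x$ by Lemma 5 and decides $\Phi(x,W)$. This machine depends only on $\Phi$. Let $\ell$ be the number of counters given by Fact 4, plus two for the loops below.

Given $B$ and $K$, choose $r$ with $2^r > B^K$ and distinct primes $p_1,\dots,p_r$ that do not divide $B$. Let $J_i$ be maximal with $p_i^{J_i} \leq 2^H$. For large $H$, the modulus of the corresponding table is greater than $2^{rH}/(p_1\cdots p_r) > Z^K > x$. The input of $\mathcal{N}$ has length $O(H)$, which is at most $H^2$ for large $H$.

Let $S$ consist of $p_1,\dots,p_r$ and the prime factors of $B$. The register represents $(x;0,\dots,0)$, and we simulate $\mathcal{N}$ using Lemma 10. It remains to supply the input symbols.

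The layout of the input is determined by $W$. So Item 2 of Lemma 10 gives every symbol other than those that encode digits. If the head of $\mathcal{N}$ scans the encoding of a digit, Item 2 identifies the prime $p = p_i$ and the position within the encoding. It also lets us load the index $j < J_i$ of the digit into a counter, by incrementing that counter until it equals $j$. We then do the following, starting from $y=x$.

1. Double $y$, $H$ times.
2. For $t = 0,\dots,j$, increment $y$ until it is divisible by $p$, and divide it by $p$. Let $d_t \in \{0,\dots,p-1\}$ be the number of increments in round $t$. Keep $d_j$ in the control.
3. Multiply $y$ by $p$, $j+1$ times.
4. Repeat $H$ times: decrement $y$ if it is odd, and halve it.

After Step 3 we have $y = 2^H x+\Delta$, where $\Delta = \sum_{t \leq j} d_t p^t$, and $p^{j+1}$ divides $y$. So $\Delta = (-2^H x) \bmod p^{j+1}$, and $d_j$ is the required digit. Since $\Delta < p^{j+1} \leq 2^H$, Step 4 ends with $y=x$.

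We check that $y$ stays admissible. At every moment its scale is $V = Wp^t/2^a$ for some $t,a$ with $p^t \leq 2^a \leq 2^H$. This is an integer, it is at most $Z$, and it has the required exponents of $3,g_0,\dots,g_\ell$. Moreover, $x \leq yV/W \leq x+1$ throughout. Thus the excess never drops below its initial value, and never exceeds $2n/Z^2+Z \leq 3n/Z^2$.

When $\mathcal{N}$ halts, we record its answer and empty all counters. The register then holds $x$. ◀

### 4.2 The Input Length Is Readable

We cannot read $n$ in the same way, since $2^H n$ does not fit in the register. Instead, we perturb $X$ until $n+X$ is divisible by a large power of $p$. The low base-$p$ digits of $X$ are then those of $-n$, and Lemma 11 can read them.

▶ **Theorem 12.** *Let $\Phi(x,Z,n)$ be a logspace predicate. For every sufficiently large primorial $B$ and every $K$, there is a test that, for all large $H$ and all $n$ satisfying (1), decides $\Phi(x,Z,n)$ whenever the register holds a number $x$ with $0 \leq xZ-n < n/Z^2$.*

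**Proof.** Let $\mathcal{N}$ be a logarithmic-space machine that receives $x$ and $Z$ in binary and a residue table for $-n$, and decides $\Phi(x,Z,n)$ using Lemma 5. Let $\ell$ be the number of counters given by Fact 4, plus four. We assign to these counters the $\ell$ consecutive primes starting at 5. One of the four extra counters has the prime 5 and is normally zero. The other three, called $i$, $j$ and $d$, hold the parameters of a query.

**Choice of constants.** We use the representation $X = Gx$ of Section 3.2, with $V=Z$. The scale $W = Z/G$ determines $H$, the counters and $G$. So the following are logspace predicates of $(X,W)$:

- (P1) bit number $iH+j$ of $\lfloor X/G \rfloor$ is 1;
- (P2) digit number $j$ of $X$ in base $i$ equals $d$;
- (P3) $X \bmod 5^H \geq 2^H$;
- (P4) $X \bmod 5^H = 0$.

They do not depend on $B$ or $K$. Let $\ell'$ be the largest number that Lemma 11 assigns to them, and let $B$ be any primorial with at least $\ell+\ell'+3$ prime factors. The $\ell'+1$ largest prime factors of $B$ then differ from 2, 3 and the primes of our counters. Hence (P1)–(P4) can be tested whenever the register has scale $Z/G$ and excess at most $2n/Z^2$, even if it is not a multiple of $G$.

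For our own counters we use only Items 1 and 2 of Lemma 10. These never touch the spare prime, which we take to be the largest prime factor of $B$.

Choose $r$ with $2^r > B^K$ and distinct odd primes $p_1,\dots,p_r$. For each such prime $p$, let $J_p$ be maximal with $p^{J_p} \leq 2^{H-2}$. For large $H$, the modulus of the resulting table exceeds $Z^K \geq n$. We pad $x$ to the binary length of $Z^K$. The input of $\mathcal{N}$ then has a layout determined by $Z$, and length at most $H^2$ for large $H$.

We simulate $\mathcal{N}$ as in Lemma 11. The bits of $x$ are supplied by (P1). It remains to decide, for $p \in \{p_1,\dots,p_r\}$, $j < J_p$ and $d<p$, whether digit $j$ of $(-n) \bmod p^{J_p}$ is $d$.

**Advancing by one digit.** Suppose that $n+X = p^t u$ with $p \nmid u$. Let $u'$ be the least integer above $u$ with $v_p(u')=1$, so that $1 \leq u'-u < 2p$. An *advance* is the following fragment:

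1. Add $n$ to the register.
2. Divide by $p$ for as long as the register is divisible by $p$.
3. Increment until the register is divisible by $p$ but not by $p^2$.
4. Multiply by $p$ for as long as the register is below $n$.
5. Subtract $n$.

Put $X' = X+p^t(u'-u)$, and suppose that $X'<n$. Then $n < p^t u' < 2n$, so Step 4 makes exactly $t$ multiplications. The advance therefore ends with $X'$ in the register, and $v_p(n+X') = t+1$.

**Reading a digit.** Load $p$, $j$ and $d$ into the query counters, and raise the counter of the prime 5 to $H$. The register now holds a multiple $X_0$ of $5^H$, with scale $W \leq Z/5^H$ and excess below $n/Z^2$.

For $0 \leq \Delta < 5^H$, the number $X_0+\Delta$ has the same scale $W$, and excess below $n/Z^2+Z \leq 2n/Z^2$. In particular, it is smaller than $n$, and (P2)–(P4) can be tested on it.

Add 1 to the register if $p \mid n+X_0$. Then perform advances until (P3) holds. Let $X_0+\Delta_t$ be the intended value after $t$ advances. Then $v_p(n+X_0+\Delta_t) = t$. Summing the increments gives
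$$p^{t-1} \leq \Delta_t \leq 1+2(p+\dots+p^t) < 4p^t \qquad (t \geq 1).$$
Let $\tau$ be least with $\Delta_\tau \geq 2^H$. For large $H$ we have $\tau \geq 2$ and $p^{\tau-2} \leq \Delta_{\tau-1} < 2^H$, so
$$\Delta_\tau < 4p^2\, 2^H < 5^H.$$
Consequently, the first $\tau$ advances behave as intended, and $X \bmod 5^H = \Delta_t$ after the $t$-th one. The loop thus stops after exactly $\tau$ advances.

Since $4p^\tau > \Delta_\tau \geq 2^H$, we have $\tau > J_p$. So $X \equiv -n \pmod{p^{J_p}}$, and (P2) answers the query. We then decrement $X$ until (P4) holds, which restores $X_0$, and lower the counter of the prime 5 to zero.

When $\mathcal{N}$ halts, we record its answer and empty all counters, which restores $x$. ◀

## 5 The Power of Unary 2-DOCA

### 5.1 One Counter Simulates Almost $\log n$ Bits

▶ **Theorem 13.** *For every $\alpha<1$, every set in $\mathsf{Space}(\alpha)$ is accepted in unary by a 2-DOCA. For every $k \geq 2$ and $\alpha<k-1$, we have $\mathsf{Space}(\alpha) \subseteq \mathsf{Heads}(k)$. In both cases, the automaton halts whenever the simulated machine does.*

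We first bring the register into the range required by Theorem 12, and then make it writable.

▶ **Lemma 14.** *For every primorial $B$ and integer $E \geq 4$, there is a program that, for all large $n$, produces a number $x$ such that, for some $Z = B^H$,*
$$Z^E \leq n \leq Z^{6E} \qquad\text{and}\qquad 0 \leq xZ-n < n/Z^2.$$

**Proof.** Starting from 1, multiply by $B^{2E}$ until the register is at least $n$. This takes $t = \lceil (\log_B n)/(2E) \rceil$ multiplications. Then trade each factor $B^{2E}$ for $\beta = B^{2E-1}+1$, which is coprime to $B$. The result is $x_1 = \beta^t$. Since $\sqrt{B} \leq B^{2E}/\beta < B$, we have
$$t/2-2E < \log_B(n/x_1) < t.$$

For $x \geq 1$, let $f(x)$ be the least $h \geq 0$ with $(Bx-1)B^h \geq Bn$. When $x$ increases by 1, $f(x)$ stays the same or drops by 1. The parity of $f(x)$ can be tested: form $Bx-1$, multiply by $B$ until reaching $Bn$, divide by $B$ for as long as possible, and recover $x$.

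Increment the register from $x_1$ until this parity changes. Let $x$ be the result, and let $H = f(x) = f(x_1)-1$. Then $t/2-O(1) \leq H \leq t$, which gives $Z^E \leq n \leq Z^{6E}$ for large $n$. Also,
$$(Bx-1)Z \geq Bn > (Bx-B-1)Z,$$
so $0 \leq xZ-n < 2Z \leq n/Z^2$. ◀

Let $m$ be the binary length of $n$. For a positive rational $\alpha$ and an integer $c$, a *storage unit* consists of three tapes with one head each:

- a read-only tape holding $n$ in binary;
- a binary main tape of $\lceil \alpha m \rceil$ cells;
- a binary auxiliary tape of $c\lceil \log m \rceil$ cells.

A *command* moves a head or writes a bit. A *query* asks for a scanned symbol, or whether a head is at an end of its tape.

▶ **Lemma 15.** *If $\alpha<1$, then for all large $n$ a program can initialize a storage unit in one register, and perform its commands and queries.*

**Proof.** We keep a queue in the base-$B$ expansion of $x/n$, where $x$ is the value of the register.

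**Blocks.** Choose $s$ with $\alpha < s/(s+1)$, and cut the main tape into $s$ pieces of nearly equal length. *Block $i$* consists of $i$, the $i$-th piece, a copy of the auxiliary tape, and the three head positions. It has $\alpha m/s+O(\log m)$ bits. The effect of a command on a block is a logspace function of that block and $n$.

**Segments.** Let $Z=B^H$ come from Lemma 14, for constants $E$ and $B$ to be fixed below. Put
$$L = \lfloor (\log_B n)/(s+1) \rfloor \qquad\text{and}\qquad b = \lfloor \log B \rfloor-1.$$
A *segment* is a word of $L$ base-$B$ digits. It consists of the *header* $0^{H-1}\,1\,0^{2H}$, followed by $L-3H$ digits from $\{1,\dots,2^b\}$. Each of the latter encodes $b$ bits. Since $Z^E \leq n$, for $E>3(s+1)$ a segment holds at least
$$\left(\frac{1}{s+1}-\frac{3}{E}\right)\left(1-\frac{2}{\log B}\right)\log n-O(1)$$
bits. Fix $E$ so that the first factor exceeds $\alpha/s$. Then, for every large enough $B$ and all large $n$, a segment can hold a block, padded as necessary.

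For $0\leq x<n$, say that $x$ *begins with* a word $w$ if $\lfloor B^{|w|}x/n \rfloor$ is the number with digits $w$. The integers that begin with $w$ form an interval. If $B^{|w|} \leq n$, this interval is nonempty, and its least element is $\lceil n \cdot 0.w \rceil$. Moreover,
$$x \text{ begins with the header} \iff \lfloor Z^3x/n \rfloor = Z^2 \iff 0 \leq xZ-n < n/Z^2,$$
which is the hypothesis of Theorem 12.

Between commands, we maintain the invariant that $x$ begins with $s$ segments, which hold blocks $1,\dots,s$.

**The tests.** From $(x,Z,n)$ one can compute in logarithmic space the number $H = v_3(Z)$, then $B$, then $L$ and the first $(s+1)L$ digits of $x/n$. Here $B$ is obtained as the product of the primes up to $H$ that divide $Z$, which is correct for large $H$. The algorithm for this does not depend on $B$.

So the finitely many predicates used below can be fixed before $B$ is. We take $B$ large enough for the capacity bound above, and for Theorem 12 to apply to each of these predicates with $K = 6E$. Queries are among these predicates, and are thus answered by tests.

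**Appending.** Suppose that $x$ begins with $w$, where $w$ is either the header or a sequence of $s$ segments. Let $w'$ be an extension of $w$, of length at most $(s+1)L$, that is a logspace function of $(w,Z,n)$. Put $x^* = \lceil n \cdot 0.w' \rceil$. Since $B^{|w'|}\leq n$, the number $x^*$ begins with $w'$.

We move the register toward $x^*$ in unit steps, guided by tests for $x<x^*$ and $x>x^*$. Every intermediate value begins with $w$. Hence Theorem 12 applies at each step, and each test recomputes the same target $x^*$. The register ends at $x^*$.

**Deleting.** The operation $x \leftarrow Bx \bmod n$ removes the first digit of $x/n$. It is performed by multiplying by $B$ and subtracting $n$ for as long as possible. The first digit is zero if and only if $Bx<n$, which can be checked.

Suppose that $x$ begins with at least two segments. Remove the leading zeros, the digit 1, the following zeros, and then the nonzero digits. As $H \geq 2$, the second segment starts with 0, so exactly the first segment is removed.

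**The simulation.** Lemma 14 gives a number that begins with the header. By appending, we extend the header to the $s$ segments of the initial storage unit. To perform a command, we repeat the following $s$ times: append a segment holding the updated version of the block in the first segment, and delete the first segment. This restores the invariant. ◀

**Proof of Theorem 13.** For the first claim, choose a rational $\alpha'$ with $\alpha<\alpha'<1$. For a suitable $c$ and all large $n$, the tapes of the given machine fit in a storage unit with parameters $\alpha'$ and $c$. Keep the state of the machine in the finite control, and apply Lemmas 15 and 6. The finitely many remaining values of $n$ are detected at the start and answered from a table.

For the second claim, choose a rational $\alpha'$ with $\alpha/(k-1)<\alpha'<1$, and use $k-1$ registers, each holding a storage unit. Their main tapes, placed end to end, form the main tape of the machine. The first unit provides the other two tapes. ◀

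▶ **Corollary 16.** *The languages $\{a^{n^2} \mid n \geq 1\}$ and $\{a^p \mid p \text{ prime}\}$ are accepted by 2-DOCA that always halt. So is $\{a^n \mid \Phi(n)\}$, for every logspace predicate $\Phi$.*

**Proof.** Enumerate the integers $d$ of at most $\lceil m/2 \rceil$ bits on the main tape. By Fact 3, the auxiliary tape suffices to check whether $d^2=n$, or whether $1<d<n$ and $d \mid n$. So the squares and the primes are in $\mathsf{Space}(1/2)$, via halting machines. Logspace predicates are in $\mathsf{Space}(0)$. ◀

Viewing two head positions as a row and a column, we also obtain deterministic picture-walking automata that decide whether the side of a blank square is prime, and whether it is a perfect square.

### 5.2 The Constant Is Optimal

▶ **Theorem 17.** *For every $k \geq 2$,*
$$\bigcup_{\alpha<k-1} \mathsf{Space}(\alpha) \;\subseteq\; \mathsf{Heads}(k) \;\subsetneq\; \mathsf{Space}(k-1).$$
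*In particular, 2-DOCA accept all sets in $\mathsf{Space}(\alpha)$ if and only if $\alpha<1$.*

The upper bound rests on the familiar observation that an automaton moves periodically while none of its heads is on an end-marker (see, e.g., [15]). The following lemma is proved in Appendix A.

▶ **Lemma 18.** *From a $k$-head automaton $\mathcal{A}$ one can compute a Turing machine that accepts the same set, halts whenever $\mathcal{A}$ does, and uses $(k-1)m+O(1)$ main cells and no auxiliary tape.*

**Proof of Theorem 17.** The two inclusions are Theorem 13 and Lemma 18. For strictness, effectively enumerate the $k$-head automata as $\mathcal{A}_0,\mathcal{A}_1,\dots$, and let $\mathcal{M}_i$ be the machine that Lemma 18 gives for $\mathcal{A}_i$.

On input $n$, a machine $\mathcal{U}$ computes $i = v_2(n)$ and tries to construct $\mathcal{M}_i$ within $\log m$ auxiliary cells. It then simulates $\mathcal{M}_i$ on its own input and main tapes, tracking the position of the main head on the auxiliary tape. It rejects if the construction does not fit, or if $\mathcal{M}_i$ uses more than $(k-1)m+\log m$ main cells. Otherwise, it accepts exactly when $\mathcal{M}_i$ halts and rejects. The set accepted by $\mathcal{U}$ is in $\mathsf{Space}(k-1)$.

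By Sipser's construction [17], every deterministic $k$-head automaton is equivalent to a $k$-head automaton that always halts. So if this set were in $\mathsf{Heads}(k)$, some always-halting $\mathcal{A}_i$ would accept it. For large $n$ with $v_2(n)=i$, the simulation runs to completion, and $\mathcal{U}$ and $\mathcal{A}_i$ give opposite answers. This is a contradiction. ◀

Since $\mathsf{Space}(k-1) \subseteq \mathsf{Heads}(k+1)$, Theorem 17 also refines the deterministic hierarchy of [13].

## 6 Research Directions

**Lower-Order Terms.** We give up $\varepsilon\log n$ bits because a constant number of primes has to reveal all of $n$. Can a single 2-DOCA use $\log n-o(\log n)$ bits on every input?

**Separations.** By Theorem 13, a unary language that separates 2-DOCA from their nondeterministic variant, or from two-way deterministic pushdown automata, must lie outside $\mathsf{Space}(\alpha)$ for every $\alpha<1$. Such a separation therefore entails a linear space lower bound for the binary version of the language. We leave both separations open.

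**Time.** Our halting automata run in time $O(n^2)$, since they have $O(n^2)$ configurations. We do not know whether the squares can be recognized in time $n(\log n)^{O(1)}$.

## A Proof of Lemma 18

Let $\mathcal{A}$ have $N$ states. The machine $\mathcal{M}$ designates one head of $\mathcal{A}$ as the *anchor*. The anchor is always within a bounded distance of an end-marker, so its position is kept in the finite control. The other $k-1$ positions are written in binary on interleaved tracks of the main tape, each of $m+O(1)$ bits. The machine finds the ends of the tracks by moving its input head in step with its main head.

In one pass, $\mathcal{M}$ can check a fixed linear inequality or congruence involving the tracks and $n$. In two passes, it can perform in place an update
$$z \leftarrow (az+bz'+cn+d)/e, \tag{2}$$
where $z,z'$ are tracks, $a,b,c,d$ and $e>0$ are fixed integers, and the result is a head position. The first pass forms the numerator, starting from the least significant bit. The second divides, starting from the most significant bit.

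The machine simulates $\mathcal{A}$ step by step. Whenever some head is on an end-marker, one such head becomes the anchor, and its track receives the position of the old anchor.

Suppose that $\mathcal{A}$ makes $2N$ consecutive steps with no head on an end-marker. It is then in a cycle of at most $N$ states, and has just completed a full turn of this cycle. Let $\delta_i$ be the displacement of head $i$ over one turn. If all $\delta_i$ are zero, then $\mathcal{A}$ never halts, and $\mathcal{M}$ rejects.

Otherwise, for each head $i$ with $\delta_i \neq 0$, let $d_i$ be its distance to the end-marker toward which it drifts. The machine finds a head $j$ that minimizes $d_j/|\delta_j|$, and skips
$$t = \max\left(0,\ \lfloor d_j/|\delta_j| \rfloor-N\right)$$
turns of the cycle.

No head meets an end-marker during the skipped turns. At the start of each of them, every drifting head is more than $N$ cells from the marker that it approaches. A head cannot meet a marker that it does not approach, since it did not meet that marker in the turn already simulated.

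Suppose $t>0$. Once $d_j \bmod |\delta_j|$ is known, $t$ is a fixed rational affine function of $n$ and the position of head $j$. So $\mathcal{M}$ can add $t\delta_i$ to every track other than that of $j$, by updates of the form (2). Head $j$ ends fewer than $N(N+1)$ cells from its end-marker, at a distance known to the control, and becomes the anchor. If it was not the anchor before, one more update of the form (2) overwrites its track with the new position of the old anchor.

Whether or not $t>0$, some head now reaches an end-marker within $N+1$ further turns, and $\mathcal{M}$ simulates step by step until this happens. Thus the anchor always stays within a bounded distance of an end-marker. The construction is effective, and $\mathcal{M}$ uses $(k-1)m+O(1)$ main cells. ◀
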